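\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\KL}[2]{\mathsf{KL}(#1 \,\|\, #2 )}

\begin{document}
\title[A short proof of duality for entropic VQR]{Entropic vector quantile regression: A short proof of duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entropic vector quantile regression (VQR) is an entropic optimal transport problem with a mean-independence constraint on the covariates. Kato and Wang proved strong duality and dual attainment for this problem under a nondegeneracy condition and a coercivity condition. We give a short, elementary proof that needs neither condition. First, we solve the dual problem directly, by showing that a maximizing sequence has an almost everywhere convergent subsequence. Second, we use one-sided perturbations of the maximizer to show that its Gibbs measure is a feasible coupling. Existence and uniqueness of the optimal coupling follow as well. The covariates are only required to have a finite mean.
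\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Quantile regression \cite{KB78} describes how the quantiles of a scalar response depend on covariates. Carlier, Chernozhukov, and Galichon \cite{CCG16} extended it to a response $Y \in \R^{d_y}$ by means of optimal transport (OT). Let $X \in \R^{d_x}$ be a centered vector of covariates, $\nu$ the law of $(X,Y)$, and $\mu$ a reference distribution on $\R^{d_y}$. Their \textit{vector quantile regression} (VQR) problem asks for the cheapest coupling of $U \sim \mu$ with $(X,Y)$ under which $X$ is mean-independent of $U$. An entropic penalty, introduced into this problem for numerical purposes in \cite{CCDG22}, leads to \textit{entropic VQR}:
\[
\inf_{\pi \in \Pi(\mu,\nu)} \Big\{ \E_\pi\big[\|U-Y\|^2/2\big] + \varepsilon \KL{\pi}{\mu \otimes \nu} : \E_\pi[X \mid U] = 0 \Big\}.
\]

The main duality theorem for this problem is due to Kato and Wang \cite[Theorem 2.1]{KW26a}. It says that there is no duality gap and that the optimal coupling has the form
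\[
\frac{d\pi^\varepsilon}{d(\mu \otimes \nu)}(u,x,y) = \exp\left( \frac{f(u) + \langle g(u),x \rangle + h(x,y) - \|u-y\|^2/2}{\varepsilon} \right),
\]
where $f,g,h$ are integrable and solve the dual problem. The supports may be unbounded, but two conditions are imposed: $\E[XX^\top]$ is invertible, and a certain relative entropy has compact sublevel sets in a modified $1$-Wasserstein metric. The proof in \cite{KW26a} starts from the primal optimizer. It encodes the constraints by countably many moment conditions, constructs the entropic projection onto the first $n$ of them, identifies that projection by a variant of a theorem of Csisz\'ar \cite{Csi75}, lets $n \to \infty$, and finally recovers measurable and integrable potentials from the limit.

This paper proves the theorem without the two conditions and without approximating the constraints. Take $\varepsilon = 1$, and let $c$ denote the cost. The argument has three steps.
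\begin{enumerate}
\item[1.] Because $\E[X]=0$, the dual problem amounts to minimizing $\int \phi(\Phi - c) \, d(\mu \otimes \nu)$, with $\phi(t) = e^t - t$, over the sums $\Phi = f + \langle g,x \rangle + h$. Strict convexity of $\phi$ gives almost everywhere convergence along a minimizing sequence, and $\phi(t) \ge |t|$ gives integrability of the limit. The limit is again such a sum.
\item[2.] The first-order conditions at a minimizer say that $e^{\Phi - c}$ is the density of a feasible coupling. The obvious perturbation $\langle \gamma(u),x \rangle$ would call for exponential moments. We instead subtract $\|x\| + \langle \gamma(u),x \rangle$, which is nonnegative when $\|\gamma\| \le 1$ and calls for none.
\item[3.] The duality gap is a Bregman divergence, which vanishes for this coupling.
\end{enumerate}
The only tools are the Fubini--Tonelli theorem, Fatou's lemma, completeness of $L^2$, and finite-dimensional linear algebra. No result of \cite{KW26a} or of entropic OT theory enters the proofs.

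\subsection{Related literature}
Besides \cite{KW26a}, the closest work on VQR is that of Carlier, Malamut, and Sylvestre \cite{CMS25}. They prove duality and dual attainment for weak OT with moment constraints, a class that includes entropic VQR. They too pass to the limit along a dual maximizing sequence, but they work on compact spaces and control the sequence through a qualification condition. Compact supports are also assumed in the study of Sinkhorn algorithms in \cite{KW26b}. The general attainment theorem of \cite{BPRS25} allows noncompact spaces, but its hypotheses are not adapted to a hard moment constraint, as noted in \cite{CMS25,KW26a}.

For entropic OT without covariates, solving the dual problem first is a known strategy. Di Marino and Gerolin \cite{DMG20} carry it out for bounded costs. The recent preprint \cite{EOT26}, of which we have seen only the abstract, treats integrable costs by a direct variational analysis of the dual functional and obtains $L^1$-convergence of maximizing sequences. It may well overlap with our argument in the case of no covariates, for which we claim no novelty. Our contribution is the treatment of the mean-independence constraint.

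Several other ingredients have precedents. The midpoint argument in Step 1 is the one that proves the projection theorem in Hilbert space, and Csisz\'ar \cite{Csi75} used an entropic version of it on the primal side. Limits of sums $f_n(u) + h_n(z)$ are studied in \cite{BL92,RT93,FG97}; see also \cite{Nut21}. The device of freezing one variable comes from that literature, and it was adapted to the term $\langle g(u),x \rangle$ in \cite[Section 4.4]{KW26a}. Our Lemma \ref{lem: closed} is a shorter form of that step, in which a subspace argument replaces the selection of $d_x+1$ anchor points. Likewise, Proposition \ref{prop: gap} is the weak duality argument of \cite{KW26a} with the remainder term retained.

Potentials with a similar interaction term occur in entropic martingale OT \cite{NW24,CXZ26}. Our proof uses that $\mu \otimes \nu$ is feasible, which is generally false for the martingale constraint, and we make no claim about that problem.

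\subsection{Organization}
Section \ref{sec: duality} defines the primal and dual problems and states the results. Section \ref{sec: proofs} proves them.

\subsection{Notation}
We write $\|\cdot\|$ and $\langle \cdot,\cdot \rangle$ for the Euclidean norm and inner product, $\mathbf{1}_A$ for the indicator of a set $A$, and $z = (x,y)$ for a point of $\R^{d_x+d_y}$. All functions are Borel, and elements of $L^1$ spaces are represented by everywhere finite functions. The set of couplings of $\mu$ and $\nu$ is $\Pi(\mu,\nu)$. We set $\KL{\pi}{R} := \int q \log q \, dR$ if $d\pi = q \, dR$, with $0 \log 0 = 0$, and $\KL{\pi}{R} := \infty$ if $\pi$ has no density with respect to $R$.

\section{Duality theory}
\label{sec: duality}

\subsection{Primal and dual problems}
Fix $\varepsilon > 0$ and Borel probability measures $\mu$ on $\R^{d_y}$ and $\nu$ on $\R^{d_x+d_y}$. Let $(X,Y) \sim \nu$ and $R := \mu \otimes \nu$, and let $c = c(u,z)$ be a real-valued cost. Our only hypotheses are
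\begin{equation}
\E[\|X\|] < \infty, \qquad \E[X] = 0, \qquad c \ge 0, \qquad c \in L^1(R).
\label{eq: standing}
\end{equation}
They hold in the setting of \cite{KW26a}, where $X$ is centered, $\mu$ and $\nu$ have finite second moments, and $c(u,z) = \|u-y\|^2/2$.

Let $\calQ$ be the set of $\pi \in \Pi(\mu,\nu)$ whose conditional laws $\pi_u$ of $z$ given $u$ satisfy $\int x \, d\pi_u(z) = 0$ for $\mu$-a.e.\ $u$. A measure $d\pi = q \, dR$ with $q \ge 0$ belongs to $\calQ$ exactly when
\begin{equation}
\begin{aligned}
&\int q(u,z) \, d\nu(z) = 1 \quad \text{and} \quad \int x \, q(u,z) \, d\nu(z) = 0 && \text{for $\mu$-a.e.\ $u$}, \\
&\int q(u,z) \, d\mu(u) = 1 && \text{for $\nu$-a.e.\ $z$}.
\end{aligned}
\label{eq: system}
\end{equation}
By the last equation, $\int \|x\| q \, dR = \E[\|X\|] < \infty$, so the vector-valued integral converges absolutely for $\mu$-a.e.\ $u$. The primal problem is
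\begin{equation}
\mathsf{T}^\varepsilon(\mu,\nu) := \inf_{\pi \in \calQ} P^\varepsilon(\pi), \qquad P^\varepsilon(\pi) := \int c \, d\pi + \varepsilon \KL{\pi}{R}.
\label{eq: primal}
\end{equation}

Put $\calD := L^1(\mu) \times L^1(\mu;\R^{d_x}) \times L^1(\nu)$. The \textit{Gibbs density} of $(f,g,h) \in \calD$ is the positive function
\[
p_{f,g,h}(u,z) := \exp\left( \frac{f(u) + \langle g(u),x \rangle + h(z) - c(u,z)}{\varepsilon} \right),
\]
which need not be integrable. The dual problem is
\begin{equation}
\begin{split}
\mathsf{D}^\varepsilon(\mu,\nu) &:= \sup_{(f,g,h) \in \calD} D^\varepsilon(f,g,h), \\
D^\varepsilon(f,g,h) &:= \int f \, d\mu + \int h \, d\nu - \varepsilon \int p_{f,g,h} \, dR + \varepsilon.
\end{split}
\label{eq: dual}
\end{equation}

\subsection{Duality}
We begin with a formula for the difference of the two objectives.

\begin{proposition}[Weak duality]
\label{prop: gap}
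Let $\pi \in \calQ$ have density $q$ with respect to $R$, and let $(f,g,h) \in \calD$ have Gibbs density $p \in L^1(R)$. Then
\begin{equation}
P^\varepsilon(\pi) - D^\varepsilon(f,g,h) = \varepsilon \int \Big( q \log \frac{q}{p} - q + p \Big) \, dR \in [0,\infty],
\label{eq: gap}
\end{equation}
and this quantity is zero if and only if $q = p$ $R$-a.e. Consequently, $\mathsf{T}^\varepsilon(\mu,\nu) \ge \mathsf{D}^\varepsilon(\mu,\nu)$.
\end{proposition}

The following theorem contains \cite[Theorem 2.1]{KW26a}.

\begin{theorem}[Strong duality and dual attainment]
\label{thm: duality}
Assume \eqref{eq: standing}.
\begin{enumerate}
\item[(i)] (Strong duality). The values $\mathsf{T}^\varepsilon(\mu,\nu)$ and $\mathsf{D}^\varepsilon(\mu,\nu)$ are finite and equal.
\item[(ii)] (Attainment). Problem \eqref{eq: primal} has a unique solution $\pi^\varepsilon$, and problem \eqref{eq: dual} has a solution in $\calD$. Every solution $(f^\varepsilon,g^\varepsilon,h^\varepsilon)$ of \eqref{eq: dual} satisfies
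\[
\frac{d\pi^\varepsilon}{dR} = p_{f^\varepsilon,g^\varepsilon,h^\varepsilon} \quad \text{$R$-a.e.} \qquad \text{and} \qquad \mathsf{T}^\varepsilon(\mu,\nu) = \int f^\varepsilon \, d\mu + \int h^\varepsilon \, d\nu.
\]
\end{enumerate}
\end{theorem}

The Schr\"odinger-type characterization of dual solutions in \cite[Corollary 2.1]{KW26a} extends to the same generality.

\begin{corollary}
Under \eqref{eq: standing}, a triplet $(f,g,h) \in \calD$ solves \eqref{eq: dual} if and only if $q = p_{f,g,h}$ satisfies \eqref{eq: system}.
\end{corollary}

Necessity is part of Theorem \ref{thm: duality}~(ii). For sufficiency, take $q = p$ in Proposition \ref{prop: gap}.

\begin{remark}
The coercivity condition of \cite{KW26a} excludes natural examples. It concerns $\KL{\cdot}{\tilde{R}}$, where $d\tilde{R} \propto e^{-c/\varepsilon} \, dR$. Suppose that the cost is quadratic, $\mu$ and $Y$ have bounded supports, and $X$ is Student's $t$ with three degrees of freedom. Then $d\tilde{R}/dR$ is bounded away from zero, so $\|x\|$ has no exponential moment under $\tilde{R}$, and coercivity fails by \cite[Appendix A]{KW26a}. Theorem \ref{thm: duality} covers this example. Invertibility of $\E[XX^\top]$ matters for uniqueness of the potentials up to an affine shift \cite[Proposition 2.3]{KW26a}, but not for their existence.
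\end{remark}

\section{Proofs for Section \ref{sec: duality}}
\label{sec: proofs}

Dividing $c,f,g,h$ by $\varepsilon$ and resetting the regularization parameter to $1$ preserves \eqref{eq: standing} and the Gibbs density, and divides both objectives by $\varepsilon$. We therefore take $\varepsilon = 1$ and drop the superscript.

\subsection{Proof of Proposition \ref{prop: gap}}
Let $\Delta := q \log (q/p) - q + p$. Since $a \log a - a + 1 \ge 0$ for $a \ge 0$, with equality only at $a=1$, we have $\Delta \ge 0$, with equality exactly where $q=p$. Substituting the formula for $\log p$ gives
\[
\Delta = G - q \langle g(u),x \rangle, \qquad G := (q \log q + qc) - q(f+h) - q + p.
\]
The term $q \log q + qc$ is bounded below and has integral $P(\pi)$. The other terms of $G$ are $R$-integrable, because $\pi \in \Pi(\mu,\nu)$ and $p \in L^1(R)$, and together they have integral $-D(f,g,h)$. Thus the Fubini--Tonelli theorem applies to both $\Delta$ and $G$. By \eqref{eq: system}, for $\mu$-a.e.\ $u$ the function $z \mapsto q(u,z) \langle g(u),x \rangle$ is $\nu$-integrable with integral zero. Integrating first in $z$, we get
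\[
\int \Delta \, dR = \iint \Delta \, d\nu \, d\mu = \iint G \, d\nu \, d\mu = P(\pi) - D(f,g,h),
\]
which is \eqref{eq: gap}. Finally, $P(\pi) = \infty$ if $\pi$ has no density, and $D(f,g,h) = -\infty$ if $p \notin L^1(R)$. Hence $\mathsf{T}(\mu,\nu) \ge \mathsf{D}(\mu,\nu)$. \qed

\subsection{Proof of Theorem \ref{thm: duality}}

\subsubsection{Preliminary lemma}
Let $\calV$ be the linear space of functions that agree $R$-a.e.\ with
\begin{equation}
\Phi(u,z) = f(u) + \langle g(u),x \rangle + h(z)
\label{eq: sum}
\end{equation}
for some $(f,g,h) \in \calD$. Since $R$ is a product measure and $X$ is integrable and centered, we have $\calV \subset L^1(R)$ and
\begin{equation}
\int \Phi \, dR = \int f \, d\mu + \int h \, d\nu.
\label{eq: mean}
\end{equation}

\begin{lemma}
\label{lem: closed}
If $\Phi_n \in \calV$, $\Phi \in L^1(R)$, and $\Phi_n \to \Phi$ $R$-a.e., then $\Phi \in \calV$.
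\end{lemma}

\begin{proof}
Put $v(z) := (1,x)$, and let $E \subset \R^{1+d_x}$ be a linear subspace of minimal dimension such that $v(z) \in E$ for $\nu$-a.e.\ $z$. After modification on a null set,
\[
\Phi_n(u,z) = \langle \theta_n(u), v(z) \rangle + h_n(z),
\]
where $\theta_n$ is the orthogonal projection onto $E$ of the pair $(f_n,g_n)$ in \eqref{eq: sum}.

By Fubini's theorem, there is a Borel set $A$ with $\mu(A)=1$ such that, for each $u \in A$, we have $\Phi(u,\cdot) \in L^1(\nu)$ and $\Phi_n(u,\cdot) \to \Phi(u,\cdot)$ $\nu$-a.e. Fix $u_0 \in A$ and set $h := \Phi(u_0,\cdot) \in L^1(\nu)$. For each $u \in A$,
\[
\langle \theta_n(u) - \theta_n(u_0), v(z) \rangle = \Phi_n(u,z) - \Phi_n(u_0,z) \to \Phi(u,z) - h(z) \quad \text{for $\nu$-a.e.\ $z$}.
\]
The vectors $w \in E$ for which $\langle \theta_n(u) - \theta_n(u_0), w \rangle$ has a finite limit form a linear subspace. This subspace contains $v(z)$ for $\nu$-a.e.\ $z$, so it equals $E$ by minimality. Hence $\theta(u) := \lim_n (\theta_n(u) - \theta_n(u_0))$ exists in $E$ for every $u \in A$. Set $\theta := 0$ off $A$. Then $\theta$ is Borel, and
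\[
\Phi(u,z) = \langle \theta(u), v(z) \rangle + h(z) \quad \text{$R$-a.e.}
\]

By minimality again, no nonzero $w \in E$ is orthogonal to $v(z)$ for $\nu$-a.e.\ $z$. So $w \mapsto \int |\langle w,v \rangle| \, d\nu$ is a norm on $E$, and there is a constant $K$ with $\|w\| \le K \int |\langle w,v \rangle| \, d\nu$ for all $w \in E$. It follows that $\int \|\theta\| \, d\mu \le K \int |\Phi - h| \, dR < \infty$. Writing $\theta = (f,g)$, we obtain \eqref{eq: sum} with $(f,g,h) \in \calD$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm: duality}}
Let $\phi(t) := e^t - t$, extended continuously by $\phi(-\infty) := \infty$, and note that $\phi(t) \ge |t|$. Define
\[
J(\Phi) := \int \phi(\Phi - c) \, dR.
\]
If $\Phi$ is given by \eqref{eq: sum}, then \eqref{eq: mean} yields $D(f,g,h) = 1 + \int c \, dR - J(\Phi)$. Solving \eqref{eq: dual} is therefore the same as minimizing $J$ over $\calV$. The value $j := \inf_{\calV} J$ satisfies $0 \le j \le J(0) < \infty$.

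\medskip
\underline{Step 1}. \textit{The dual problem has a solution.} Choose $\Phi_n \in \calV$ with $J(\Phi_n) < \infty$ and $J(\Phi_n) \to j$, and put $r_n := e^{(\Phi_n - c)/2} \in L^2(R)$. The identity
\[
\big( e^{s/2} - e^{t/2} \big)^2 = \phi(s) + \phi(t) - 2\phi\Big( \frac{s+t}{2} \Big)
\]
and the fact that $(\Phi_n + \Phi_k)/2 \in \calV$ give
\[
\int (r_n - r_k)^2 \, dR \le J(\Phi_n) + J(\Phi_k) - 2j \to 0 \quad \text{as $n,k \to \infty$}.
\]
So $r_n$ converges in $L^2(R)$, and $R$-a.e.\ along a subsequence. Along this subsequence, $\Phi_n = c + 2 \log r_n$ converges $R$-a.e.\ to a function $\Phi$ with values in $[-\infty,\infty)$. By Fatou's lemma,
\[
\int |\Phi - c| \, dR \le J(\Phi) \le j.
\]
Thus $\Phi \in L^1(R)$. Lemma \ref{lem: closed} shows that $\Phi \in \calV$, so $\Phi$ minimizes $J$ over $\calV$.

\medskip
\underline{Step 2}. \textit{The Gibbs density of any dual solution is feasible.} Let $(f,g,h)$ solve \eqref{eq: dual}, define $\Phi$ by \eqref{eq: sum}, and put $p := e^{\Phi - c}$ and $d\pi := p \, dR$. Since $J(\Phi) < \infty$, we have $p \in L^1(R)$. The function $t \mapsto J(\Phi + t) - J(\Phi) = (e^t - 1) \int p \, dR - t$ is minimal at $t=0$, so $\pi$ is a probability measure.

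For a nonnegative $\psi \in \calV$ and $t>0$, the inequality $J(\Phi - t\psi) \ge J(\Phi)$ reads
\[
\int \frac{1 - e^{-t\psi}}{t} \, d\pi \le \int \psi \, dR.
\]
Letting $t \downarrow 0$ and applying Fatou's lemma, we find that
\begin{equation}
\int \psi \, d\pi \le \int \psi \, dR \quad \text{for every nonnegative $\psi \in \calV$}.
\label{eq: one-sided}
\end{equation}
The choices $\psi = \mathbf{1}_A(u)$ and $\psi = \mathbf{1}_B(z)$, for Borel sets $A$ and $B$, show that the marginals of $\pi$ are at most $\mu$ and $\nu$. All these measures have mass one, so $\pi \in \Pi(\mu,\nu)$.

In particular, $\|x\|$ is $\pi$-integrable, and $m(u) := \int x \, p(u,z) \, d\nu(z)$ is defined for $\mu$-a.e.\ $u$. Let $\gamma(u) := m(u)/\|m(u)\|$ where $m(u)$ is defined and nonzero, and $\gamma(u) := 0$ elsewhere. The function
\[
\psi(u,z) := \|x\| + \langle \gamma(u),x \rangle
\]
belongs to $\calV$ and is nonnegative. For this function, \eqref{eq: one-sided} and \eqref{eq: mean} give
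\[
\E[\|X\|] + \int \|m\| \, d\mu \le \E[\|X\|].
\]
Hence $m = 0$ $\mu$-a.e., and $\pi \in \calQ$.

\medskip
\underline{Step 3}. \textit{There is no duality gap.} Keep the notation of Step 2. Proposition \ref{prop: gap} with $q=p$ gives
\[
\mathsf{D}(\mu,\nu) \le \mathsf{T}(\mu,\nu) \le P(\pi) = D(f,g,h) \le \mathsf{D}(\mu,\nu).
\]
All these quantities are therefore equal, and $\pi$ solves \eqref{eq: primal}. Since $\int p \, dR = 1$, their common value is the finite number $\int f \, d\mu + \int h \, d\nu$. Any solution of \eqref{eq: primal} has finite entropy, hence a density $q$, and makes \eqref{eq: gap} vanish. So $q = p$ $R$-a.e., and $\pi$ is the unique primal solution. As $(f,g,h)$ was an arbitrary dual solution, both parts of the theorem follow. \qed

\end{document}
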